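\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
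\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\title{Cdh Descent for Homotopy $K$-Theory of Wild Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a geometric model for the classifying space of lattices over an order modulo a power of a uniformizer. We then prove a periodicity theorem and use it to compute the homotopy $K$-theory of such lattices. For a finite group $G$ and $m>2v_p(|G|)$, the group $KH_0$ of $BG$ over $\Z/p^m$ turns out to be the representation ring of $G$ over $\Q_p$. From these results we settle the question of cdh descent for Weibel's homotopy $K$-theory of $G$-schemes. For a finite group over a Noetherian ring, and for an affine algebraic group over an algebraically closed field of positive characteristic, descent holds if and only if $G$ is linearly reductive.
\end{abstract}

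\maketitle
\tableofcontents

\section{Introduction}

Homotopy $K$-theory was introduced by Weibel in 1989 \cite{Wei}. It is obtained from the Bass $K$-theory spectrum by forcing the affine line to be contractible. One of its first properties, and a large part of its appeal, is that it does not see nilpotent ideals. Haesemeyer \cite{Hae}, in characteristic zero, and Cisinski \cite{Cis}, in general, later proved the much stronger statement that it satisfies cdh descent. This reduces many questions about singular schemes to questions about regular ones.

The $K$-theory of schemes with a group action goes back to Thomason \cite{Tho}, and it is natural to ask for the same theorems there. Krishna and {\O}stv{\ae}r \cite{KO} raised the question of cdh descent for tame Deligne--Mumford stacks. Krishna and Ravi \cite{KR} developed homotopy $K$-theory for quotient stacks, and Hoyois \cite{Hoy17,Hoy20} proved cdh descent for quotients by tame groups, such as tori and finite groups of invertible order. Hoyois--Krishna \cite{HK}, Bachmann--Khan--Ravi--Sosnilo \cite{BKRS} and Khan--Ravi \cite{KhR} enlarged the class of stacks. Carmody \cite{Car} proved the analogue for Hermitian $K$-theory of schemes with involution on which $2$ is invertible.

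In positive characteristic, all of these theorems require linearly reductive stabilizers. This excludes finite groups of order divisible by the characteristic, and it excludes $GL_2$. Hoyois points out in \cite[\S1.2]{Hoy17} that his methods do not reach such groups, and the restriction persists in recent applications such as \cite{Low}. As far as we know, it has not been decided whether the restriction is necessary, even for the group of order two acting trivially on schemes over $\Z$.

A second line of development is older. In 1953 Maranda \cite{Mar} showed that a $p$-adic representation of a finite group is determined by its reduction modulo a large enough power of $p$, and Higman \cite{Hig} isolated the property of orders that makes this work. So a sufficiently thick point remembers something about characteristic zero. One might expect homotopy $K$-theory to forget this information. Polynomial families of representations over $\Z/p^m$ are plentiful, and the passage to negative degrees can kill classes that no such family kills.

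This paper shows that the information survives, computes it, and deduces that linear reductivity is necessary for cdh descent. Our method is the one used by Carmody in \cite{Car}, which descends from \cite{MV,ST,Hoy20}. One controls the classifying space under base change by means of a geometric model with contractible fibers, and one then passes to the nonconnective spectrum by periodization. Carmody's model is a scheme of idempotents, that is, of representations of the separable algebra $S\times S$. We replace it by a scheme of approximate representations of an order, and we apply the method to the base change from a $t$-adically complete ring to its quotient by $t^m$. The contraction is supplied by Newton's method, in the averaged form familiar from Johnson's work on almost multiplicative maps \cite{Joh}; see also Elkik \cite{Elk}. Simplices over complete rings were used in $K$-theory by Karoubi--Villamayor \cite{KV} and Kerz--Saito--Tamme \cite{KST}.

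Throughout, $KH$ is defined by Weibel's formula. For general tame groups Hoyois \cite{Hoy20} uses a variant in which invariance under vector bundle torsors is imposed. We do not study that variant, except to show that on wild stacks Weibel's theory lacks this invariance.

\subsection{Outline}

Section \ref{sec:KH} recalls $\A^1$-localization, the Bass construction and the equivariant cdh topology. On a wild stack there are two reasonable conventions for negative $K$-groups. We explain there why our counterexamples apply to both.

Section \ref{sec:lat} introduces lattices over an order $\Lambda$ and the exponent of an order, which for the group ring of $G$ is the valuation of $|G|$. It also contains the version of Newton's method that we need.

Section \ref{sec:model} constructs the geometric model and proves the base change result, Theorem \ref{thm:bc}. One consequence is that nil-invariance does hold once the thickening is thick enough.

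\begin{theorem}
Let $G$ be a finite group and let $S$ be a Noetherian $\Z_{(p)}$-algebra without $p$-torsion. If $m'\geq m>2v_p(|G|)$, then
\[
KH(BG_{S/p^{m'}})\longrightarrow KH(BG_{S/p^m})
\]
is an equivalence.
\end{theorem}

Section \ref{sec:per} proves that, over a discrete valuation ring, the $\A^1$-localized $K$-theory of lattices is already periodic. Theorem \ref{thm:comp} computes it for every order in a separable algebra. For group rings the answer is Theorem \ref{thm:groups}.

\begin{theorem}
Let $S$ be a complete discrete valuation ring with uniformizer $t$, residue field $k$ of characteristic $p$, and fraction field $F$ of characteristic zero. Let $G$ be a finite group and let $m>2v_t(|G|)$. Then $KH_0(BG_{S/t^m})$ is the representation ring $R_F(G)$. If $F$ contains the $|G|$th roots of unity, then
\[
KH_n(BG_{S/t^m})\cong K_n(k)^{r}\oplus K_{n-1}(k)^{r-s}\qquad\text{for all }n\in\Z,
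\]
where $r$ is the number of conjugacy classes of $G$ and $s$ is the number of $p$-regular classes.
\end{theorem}

Over the residue field one gets only $K_n(k)^s$. In particular, $KH_0(BC_2)$ is $\Z^2$ over $\Z/8$ and $\Z$ over $\F_2$.

The last section, Section \ref{sec:cdh}, draws the consequences for descent. Descent fails on reduced schemes, and it fails rationally for $GL_2$ over every field of positive characteristic. The section ends with Theorem \ref{thm:main}, in which the ``if'' direction is due to Hoyois.

\begin{theorem}
Let $G$ be a finite group and $R$ a Noetherian ring, or let $G$ be an affine group scheme of finite type over an algebraically closed field $R$ of positive characteristic. Then $X\mapsto KH([X/G])$ satisfies cdh descent on $G$-quasi-projective $R$-schemes if and only if $G$ is linearly reductive over $R$.
\end{theorem}

\section{Homotopy $K$-Theory of Quotient Stacks}\label{sec:KH}

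This section fixes definitions and records two formal lemmas. The first recognizes $\A^1$-equivalences fiber by fiber. The second compares the two kinds of nonconnective $K$-theory.

\begin{notation}
We fix a Noetherian ring $S$. A \emph{presheaf} is a functor from smooth $S$-algebras to spaces or to spectra. For a stack $\mc X$, we write $K(\mc X)$ for the connective $K$-theory of vector bundles. Our stacks have affine diagonal and the resolution property, so this is also the connective $K$-theory of perfect complexes. For a Noetherian ring $\Gamma$, not necessarily commutative, $K'(\Gamma)$ is the $K$-theory of finitely generated modules.
\end{notation}

\subsection{$\A^1$-Localization}

Let $A[\Delta^n]=A[x_0,\dots,x_n]/(\sum x_i-1)$. For a presheaf $\mc F$, put
\[
(L\mc F)(A)=|\mc F(A[\Delta^\bullet])|.
\]
The functor $L$ is the localization onto $\A^1$-invariant presheaves. It preserves colimits and finite products, and it identifies $\A^1$-homotopic maps. A map is an \emph{$\A^1$-equivalence} if $L$ inverts it.

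The first part of the next lemma is the device behind the geometric models in \cite[Lemma 2.1]{Hoy20} and \cite[\S4.3]{Car}.

\begin{lemma}\label{lem:fiber}
\leavevmode
\begin{enumerate}
\item Let $\mc F\to\mc G$ be a map of presheaves of spaces. For $g\in\mc G(A)$, let $\mc F_g$ be the presheaf that sends a map $A\to A'$ of smooth $S$-algebras to the fiber of $\mc F(A')\to\mc G(A')$ over the image of $g$. If every $\mc F_g$ is $\A^1$-contractible, then $\mc F\to\mc G$ is an $\A^1$-equivalence.
\item A presheaf of sets $A'\mapsto M(A')$ is $\A^1$-contractible if $M(A')$ is an $A'$-module, naturally in $A'$.
\item If a presheaf of groups acts on a presheaf of sets and both are $\A^1$-contractible, then so is the action groupoid.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\mc G$ as a colimit of representables. Colimits are universal, so it is enough to show that each $\mc F\times_{\mc G}\Spec A\to\Spec A$ is an $\A^1$-equivalence. This map is the image of $\mc F_g\to\ast$ under the forgetful functor from presheaves over $\Spec A$ to presheaves. That functor preserves colimits and projections $U\times\A^1\to U$, so it preserves $\A^1$-equivalences.

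For (2), multiplication by the coordinate of $\A^1$ is a homotopy from the zero map to the identity. For (3), the action groupoid is the realization of a bar construction whose terms are finite products of the two presheaves.
\end{proof}

\subsection{The Bass Construction}

Let $\mc F$ be a presheaf of modules over the presheaf of ring spectra $K$. Put
\[
(\Phi\mc F)(A)=\Sigma^{-1}\cofib\bigl(\mc F(A)\to\mc F(A[y^{\pm1}])\bigr).
\]
Setting $y=1$ shows that this is a direct summand of $\Sigma^{-1}\mc F(A[y^{\pm1}])$. Multiplication by $y\in K_1(\Z[y^{\pm1}])$ gives a map $\beta:\mc F\to\Phi\mc F$.

\begin{definition}
We call $\mc F$ \emph{periodic} if $\beta$ is an equivalence, and we put
\[
Q\mc F=\colim(\mc F\to\Phi\mc F\to\Phi^2\mc F\to\cdots).
\]
For a stack $\mc X$ over $S$, let $\mc F(A)=K(\mc X\times_S\Spec A)$. Define
\[
KV(\mc X)=(L\mc F)(S),\qquad KH(\mc X)=(QL\mc F)(S).
\]
\end{definition}

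Only Laurent polynomial algebras enter these definitions, so they do not depend on $S$. The functors $\Phi$ and $Q$ preserve colimits and commute with $L$. In particular, a pushout of periodic presheaves is periodic.

\begin{remark}
The Bass spectrum $K^B$ of \cite[\S6]{TT} is defined like $Q\mc F$, with $\mc F(A[y])\amalg_{\mc F(A)}\mc F(A[y^{-1}])$ in place of $\mc F(A)$ in the formula for $\Phi$. The two operators agree on $\A^1$-invariant presheaves and both commute with $L$. Hence $KH(\mc X)=|K^B(\mc X\times\Delta^\bullet)|$, which is Weibel's formula.
\end{remark}

The other convention uses the nonconnective $K$-theory $\KK(\mc X)$ of the stable category $\Perf(\mc X)$, as in \cite{Sch}. Put $\KK H(\mc X)=|\KK(\mc X\times\Delta^\bullet)|$. For tame quotient stacks this agrees with $KH(\mc X)$, by the fundamental theorem of \cite{KR}; see \cite[Remark 1.8]{Hoy20} for general bases. For wild stacks we use only the following comparison.

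\begin{lemma}\label{lem:two}
The map $KV(\mc X)\to KH(\mc X)$ factors naturally through $\KK H(\mc X)$. If it is an equivalence, then $KV(\mc X)\to\KK H(\mc X)$ is split injective.
\end{lemma}

\begin{proof}
Let $\mc F\to\mc F'$ be the map from connective to nonconnective $K$-theory of $\mc X\times_S\Spec A$. Its cofiber $\mc C$ has homotopy only in negative degrees. The spectrum $\Phi^n\mc C(A)$ is a summand of $\Sigma^{-n}\mc C(A[y_1^{\pm1},\dots,y_n^{\pm1}])$, so it has homotopy only in degrees less than $-n$. Therefore $Q\mc C=0$ and $Q\mc F\simeq Q\mc F'$. Now apply $L$ to $\mc F\to\mc F'\to Q\mc F'\simeq Q\mc F$.
\end{proof}

\subsection{The Equivariant cdh Topology}

\begin{definition}
An \emph{abstract blow-up square} is a cartesian square of $G$-schemes
\[
\xymatrix{W\ar[r]\ar[d]&Y\ar[d]^{q}\\ Z\ar[r]^{i}&X}
\]
in which $i$ is a closed immersion and $q$ is proper and an isomorphism over $X-Z$. A theory satisfies \emph{cdh descent} if it vanishes on the empty scheme and sends these squares, and the equivariant Nisnevich squares, to cartesian squares.
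\end{definition}

If the ideal of $Z$ is nilpotent, we may take $Y=\emptyset$. So a theory with cdh descent is \emph{nil-invariant}: it inverts every equivariant closed immersion with nilpotent ideal.

We quote one positive result.

\begin{theorem}[Hoyois {\cite[Theorems 1.3 and 1.5]{Hoy20}}]\label{thm:hoyois}
Let $R$ be a Noetherian ring. Let $G$ be a finite group whose order is invertible in $R$. Alternatively, let $R$ be a field and let $G$ be an extension of such a finite group by a diagonalizable group scheme of finite type. Then $X\mapsto KH([X/G])$ satisfies cdh descent on $G$-quasi-projective $R$-schemes.
\end{theorem}

\section{Lattices over Orders}\label{sec:lat}

Vector bundles on all the stacks that we compute are lattices over a finite algebra. This section sets up that language and shows how to correct an approximate representation to a true one.

\subsection{Definitions}

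Fix a nonzerodivisor $t\in S$.

\begin{definition}
An \emph{order} is an associative unital $S$-algebra $\Lambda$ that is faithful and finitely generated projective as an $S$-module. It has \emph{exponent at most $v$} if there is an element $\sum_iu_i\otimes w_i\in\Lambda\otimes_S\Lambda$ with
\begin{equation}\label{eq:casimir}
\sum_ibu_i\otimes w_i=\sum_iu_i\otimes w_ib\quad\text{for all }b\in\Lambda,\qquad\sum_iu_iw_i=t^v.
\end{equation}
\end{definition}

The unit $S\to\Lambda$ of an order is a split injection of modules, so $\Lambda/S$ is projective.

\begin{definition}
For a commutative $S$-algebra $R$, let $\Lat_\Lambda(R)$ be the exact category of $\Lambda\otimes_SR$-modules that are finitely generated and projective over $R$. Write $K_\Lambda(R)$ for its connective $K$-theory. Define $KV_\Lambda(R)$ and $KH_\Lambda(R)$ from the presheaf $A\mapsto K_\Lambda(R\otimes_SA)$, as in Section \ref{sec:KH}.
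\end{definition}

\begin{example}
The order $S\times S$ has exponent zero. A lattice over it is a projective module with an idempotent endomorphism.
\end{example}

\begin{example}\label{ex:group}
Let $G$ be a finite group whose order is a unit times $t^v$. A unit multiple of $\sum_gg\otimes g^{-1}$ satisfies \eqref{eq:casimir}, so $S[G]$ has exponent at most $v$. The category $\Lat_{S[G]}(R)$ is the category of vector bundles on $BG_R$.
\end{example}

\begin{example}\label{ex:sep}
Suppose that $\Lambda[1/t]$ is separable over $S[1/t]$. Clearing the denominators of a separability idempotent shows that $\Lambda$ has exponent at most $v$ for some $v$.
\end{example}

\begin{example}\label{ex:field}
Let $\Gamma$ be a finite-dimensional algebra over a field $k$, and let $A$ be a smooth $k$-algebra. Resolution and d\'evissage \cite{Qui} give
\[
K_\Gamma(A)\simeq K'(\Gamma\otimes_kA)\simeq K\bigl((\Gamma/\rad\Gamma)\otimes_kA\bigr).
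\]
The last ring is regular. By the fundamental theorem this presheaf is $\A^1$-invariant and periodic. There are no negative $K$-groups in the categorical sense either \cite{Sch}. So every version of homotopy $K$-theory of $\Lat_\Gamma(k)$ is $K'(\Gamma)$.
\end{example}

\subsection{Approximate Representations}

Let $\Lambda$ have exponent at most $v$, and fix an element as in \eqref{eq:casimir}. Let $E$ be an associative unital $S$-algebra that is $t$-adically complete and has no $t$-torsion.

\begin{definition}
The \emph{defect} of an $S$-linear map $\phi:\Lambda\to E$ is
\[
\delta_\phi(a,b)=\phi(ab)-\phi(a)\phi(b).
\]
We call $\phi$ an \emph{$m$-approximate representation} if $\phi(1)=1$ and $\delta_\phi$ takes values in $t^mE$.
\end{definition}

\begin{lemma}\label{lem:newton}
Let $m\geq2v+1$. To each $m$-approximate representation $\phi$ one can assign an algebra homomorphism $\nu(\phi):\Lambda\to E$ so that:
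\begin{enumerate}
\item $\nu(\phi)\equiv\phi$ modulo $t^{m-v}E$;
\item $\nu(\phi)=\phi$ if $\phi$ is a homomorphism;
\item $\nu$ commutes with homomorphisms $E\to E'$ of such algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\phi$ is $r$-approximate with $r\geq2v+1$, and write $\delta=\delta_\phi$. Expanding $\phi(abc)$ in two ways gives
\[
\delta(ab,c)-\phi(a)\delta(b,c)=\delta(a,bc)-\delta(a,b)\phi(c).
\]
Define
\[
h(a)=t^{-v}\sum_i\delta(a,u_i)\phi(w_i)\in t^{r-v}E.
\]
Then $h(1)=0$. The identity above and \eqref{eq:casimir} give
\begin{align*}
t^v\bigl(h(ab)-\phi(a)h(b)\bigr)
&=\sum_i\delta(a,bu_i)\phi(w_i)-\delta(a,b)\sum_i\phi(u_i)\phi(w_i)\\
&=\sum_i\delta(a,u_i)\phi(w_ib)-\delta(a,b)\Bigl(t^v-\sum_i\delta(u_i,w_i)\Bigr)\\
&=t^vh(a)\phi(b)-t^v\delta(a,b)+\sum_i\delta(a,u_i)\delta(w_i,b)+\delta(a,b)\sum_i\delta(u_i,w_i).
\end{align*}
Consequently
\begin{align*}
\delta_{\phi+h}(a,b)&=\delta(a,b)+h(ab)-\phi(a)h(b)-h(a)\phi(b)-h(a)h(b)\\
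&=t^{-v}\Bigl(\sum_i\delta(a,u_i)\delta(w_i,b)+\delta(a,b)\sum_i\delta(u_i,w_i)\Bigr)-h(a)h(b).
\end{align*}
This lies in $t^{2r-2v}E$, and $2r-2v\geq r+1$. So $\phi+h$ is $(r+1)$-approximate and is congruent to $\phi$ modulo $t^{r-v}$.

Start with $r=m$ and iterate. The sequence converges to a homomorphism $\nu(\phi)$ satisfying (1). Properties (2) and (3) are visible in the formula for $h$.
\end{proof}

\section{A Geometric Model for the Classifying Space of Lattices}\label{sec:model}

The goal of this section is to compare lattices over a complete ring with lattices over its quotient by $t^m$. A lattice over the quotient need not lift. We therefore place both classifying spaces in relation to a third one, made of approximate representations. It retracts onto the first, and it maps to the second with contractible fibers.

\begin{notation}
Fix an order $\Lambda$ of exponent at most $v$ and an integer $m\geq2v+1$. For a smooth $S$-algebra $A$, write $\wh A$ for its $t$-adic completion and put $A_m=A/t^m$. The ring $\wh A$ is flat over $S$, so it has no $t$-torsion.
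\end{notation}

\subsection{The Definition of the Model}

A \emph{flag} of length $n$ over $R$ is a chain $P=(0=P_0\subset\dots\subset P_n)$ of $R$-modules whose successive quotients are finitely generated projective. Let $E(P)$ be the algebra of endomorphisms of $P_n$ that preserve the chain. Every flag splits. Hence $E(P)$ is finitely generated projective over $R$, and its formation commutes with base change.

Let $\mc S_n(R)$ be the groupoid of pairs $(P,\phi)$, where $P$ is a flag of length $n$ and $\phi:\Lambda\to E(P)$ is an $S$-algebra homomorphism. This is the $n$th term of Waldhausen's construction on $\Lat_\Lambda(R)$, so
\begin{equation}\label{eq:wald}
\Omega^\infty\Sigma K_\Lambda(R)\simeq|\mc S_\bullet(R)|.
\end{equation}

\begin{definition}
Let $\mc Y_n(A)$ be the groupoid of pairs $(P,\phi)$, where $P$ is a flag of length $n$ over $\wh A$ and $\phi:\Lambda\to E(P)$ is an $m$-approximate representation. A morphism is an isomorphism of flags that commutes exactly with the maps $\phi$.
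\end{definition}

For fixed $P$, the possible $\phi$ are the $\wh A$-points of an affine scheme. It is the dilatation of the affine space of unital linear maps $\Lambda\to E(P)$ along the scheme of representations modulo $t^m$. Inclusion and reduction give maps of presheaves
\[
\mc S_n(\wh A)\xrightarrow{\ \iota\ }\mc Y_n(A)\xrightarrow{\ \rho\ }\mc S_n(A_m).
\]

\begin{lemma}\label{lem:iota}
The map $\iota$ is an $\A^1$-equivalence.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:newton}, the rule $(P,\phi)\mapsto(P,\nu(\phi))$ is a natural retraction $\nu$ of $\iota$. Put $h=\nu(\phi)-\phi$, and consider $\phi_x=\phi+xh$ over the completion of $A[x]$. The defect of $\phi_x$ is a quadratic polynomial in $x$ with leading coefficient $-h(a)h(b)$. It equals $\delta_\phi$ at $x=0$ and vanishes at $x=1$. Thus
\[
\delta_{\phi_x}(a,b)=(1-x)\,\delta_\phi(a,b)+x(1-x)\,h(a)h(b).
\]
Since $h$ is divisible by $t^{m-v}$ and $2(m-v)\geq m$, the map $\phi_x$ is $m$-approximate. We obtain a natural functor $\mc Y_n(A)\to\mc Y_n(A[x])$, which is an $\A^1$-homotopy from the identity to $\iota\nu$.
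\end{proof}

\begin{lemma}\label{lem:rho}
The map $\rho$ is an $\A^1$-equivalence.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:fiber}. Fix $(\bar P,\bar\phi)\in\mc S_n(A_m)$. Finitely generated projective modules lift along $\wh A\to A_m$, so $\bar P$ lifts to a flag $P$. Since $\Lambda/S$ is projective, $\bar\phi$ lifts to a unital linear map $\phi:\Lambda\to E(P)$. Every such lift is $m$-approximate.

Given $A\to A'$, put $E'=E(P)\otimes_{\wh A}\wh{A'}$. An object in the fiber of $\rho$ over $A'$ is a pair $(P',\phi')\in\mc Y_n(A')$ together with an identification of its reduction with the base change of $(\bar P,\bar\phi)$. By projectivity and completeness, the identification of flags lifts to an isomorphism $P'\cong P\otimes_{\wh A}\wh{A'}$. Therefore the fiber is naturally equivalent to the action groupoid of the group $1+t^mE'$, acting by conjugation on the set
\[
\phi+\Hom_S(\Lambda/S,\,t^mE').
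\]
As presheaves of sets, the group and the set are both isomorphic to presheaves of $A'$-modules. By parts (2) and (3) of Lemma \ref{lem:fiber}, the fiber is $\A^1$-contractible.
\end{proof}

\subsection{Base Change}

\begin{theorem}\label{thm:bc}
Let $\Lambda$ be an order of exponent at most $v$, and let $m\geq2v+1$. Then reduction modulo $t^m$,
\[
K_\Lambda(\wh A)\longrightarrow K_\Lambda(A_m),
\]
is an $\A^1$-equivalence of presheaves of $K$-modules on smooth $S$-algebras $A$.
\end{theorem}

\begin{proof}
Reduction is a simplicial map $\mc S_\bullet(\wh A)\to\mc S_\bullet(A_m)$. In degree $n$ it is $\rho\iota$, which is an $\A^1$-equivalence by Lemmas \ref{lem:iota} and \ref{lem:rho}. So its realization is an $\A^1$-equivalence. On connective spectra, $\Omega^\infty$ is conservative and commutes with geometric realization, hence with $L$. The theorem now follows from \eqref{eq:wald}.
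\end{proof}

\begin{corollary}\label{cor:stable}
If $m'\geq m\geq2v+1$, then $KH_\Lambda(S/t^{m'})\to KH_\Lambda(S/t^m)$ is an equivalence.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:bc} for $m$ and for $m'$, the map $K_\Lambda(A_{m'})\to K_\Lambda(A_m)$ is an $\A^1$-equivalence. Apply $QL$ and evaluate at $S$.
\end{proof}

With Example \ref{ex:group} and $t=p$, this proves the first theorem of the introduction. When $v=0$ we may take $m=1$, and we recover nil-invariance for $S/t^{m'}\to S/t$ in the tame case.

\section{Periodicity in the $K$-Theory of Lattices}\label{sec:per}

Theorem \ref{thm:bc} moves the problem from a nonreduced ring to a complete one. Over a discrete valuation ring the complete rings are regular, so Quillen's theorems apply. We use them to show that the periodization $Q$ changes nothing, and to compute the result.

\begin{notation}
In this section $S$ is a complete discrete valuation ring with uniformizer $t$, residue field $k$ and fraction field $F$. The order $\Lambda$ has exponent at most $v$, so that $\Lambda_F=\Lambda[1/t]$ is separable. Choose a maximal order $\wt\Lambda\subset\Lambda_F$ containing $\Lambda$, and put
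\[
D=\Lambda/\rad\Lambda,\qquad\wt D=\wt\Lambda/\rad\wt\Lambda.
\]
These are semisimple $k$-algebras. For a smooth $S$-algebra $A$, put $\bar A=A/t$.
\end{notation}

We use two facts from \cite[\S\S10, 17]{Rei}: such a maximal order exists, and its radical is generated by a normal nonzerodivisor $\varpi$.

\subsection{Comparison with a Maximal Order}

\begin{lemma}\label{lem:square}
There is a pushout square of presheaves of $K$-modules
\[
\xymatrix{K(\wt D\otimes_k\bar A)\ar[r]\ar[d]&K_{\wt\Lambda}(\wh A)\ar[d]\\ K(D\otimes_k\bar A)\ar[r]&K_\Lambda(\wh A).}
\]
Under the d\'evissage equivalence $K(D\otimes_k\bar A)\simeq K'((\Lambda/t)\otimes_k\bar A)$, all four maps are restriction of scalars.
\end{lemma}

\begin{proof}
The ring $\wh A$ is regular of finite dimension, because $\bar A$ is and $t$ is a nonzerodivisor in the Jacobson radical. Let $\Gamma$ be $\Lambda$ or $\wt\Lambda$. Every finitely generated $\Gamma\otimes_S\wh A$-module has a finite resolution by lattices: resolve it by free modules and truncate. Hence $K_\Gamma(\wh A)\simeq K'(\Gamma\otimes_S\wh A)$.

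Localization and d\'evissage \cite{Qui} give a fiber sequence
\[
K\bigl((\Gamma/\rad\Gamma)\otimes_k\bar A\bigr)\to K'(\Gamma\otimes_S\wh A)\to K'(\Lambda_F\otimes_S\wh A).
\]
The second map is surjective on $\pi_0$, so this is a cofiber sequence of spectra. Restriction along $\Lambda\to\wt\Lambda$ maps the sequence for $\wt\Lambda$ to the one for $\Lambda$, and it is the identity on the third term. This gives the pushout square.

For naturality, compute all terms from bounded derived categories of finitely generated modules. Derived base change along $\wh A\to\wh{A'}$ preserves these categories because $\wh A$ is regular. It commutes with the restriction functors because $\bar A\otimes^{\mathbf L}_{\wh A}\wh{A'}\simeq\bar A'$. All the functors are linear over $\Perf(A)$.
\end{proof}

\begin{lemma}\label{lem:max}
There is a natural map $K_{\wt\Lambda}(\wh A)\to K(\wt D\otimes_k\bar A)$, induced by derived reduction modulo $\varpi$. It is an $\A^1$-equivalence of presheaves of $K$-modules, and it is bijective on $\pi_0$.
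\end{lemma}

\begin{proof}
Put $\Gamma=\wt\Lambda\otimes_S\wh A$. This ring is Noetherian and $\varpi$-adically complete. The quotient $\Gamma/\varpi=\wt D\otimes_k\bar A$ has finite global dimension, and so $\Gamma$ does too \cite[7.3.7]{MR}. Hence $K_{\wt\Lambda}(\wh A)$ is the $K$-theory of finitely generated projective $\Gamma$-modules, and the map in question is $K(\Gamma)\to K(\Gamma/\varpi)$. Lifting idempotents shows that it is bijective on $\pi_0$.

Now argue as in Lemma \ref{lem:rho}. A flag of projective $\Gamma/\varpi$-modules lifts to a flag $P$ of projective $\Gamma$-modules, and any two lifts are isomorphic as lifts. The automorphisms of the lift are the maps $1+f$, where $f$ is a $\Gamma$-linear endomorphism of the flag with image in $\varpi P_n$. The maps $f$ form a presheaf of modules. By Lemma \ref{lem:fiber}, reduction is an $\A^1$-equivalence in each degree of Waldhausen's construction. Conclude as in Theorem \ref{thm:bc}.
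\end{proof}

\begin{theorem}\label{thm:comp}
Let $m\geq2v+1$. Then $KV_\Lambda(S/t^m)\to KH_\Lambda(S/t^m)$ is an equivalence, and there is a pushout square
\[
\xymatrix{K(\wt D)\ar[r]^-{\tau}\ar[d]_{\mathrm{res}}&K(\wt D)\ar[d]\\ K'(\Lambda/t)\ar[r]&KH_\Lambda(S/t^m),}
\]
where $\tau$ is induced by $M\mapsto\wt D\otimes^{\mathbf L}_{\wt\Lambda}M$. The negative homotopy groups of $KH_\Lambda(S/t^m)$ vanish, and reduction of lattices gives an isomorphism
\[
K'_0(\Lambda)=\pi_0K_\Lambda(S)\xrightarrow{\ \sim\ }\pi_0KH_\Lambda(S/t^m).
\]
\end{theorem}

\begin{proof}
Apply $L$ to the square of Lemma \ref{lem:square}. By Theorem \ref{thm:bc}, the lower right corner becomes the $\A^1$-localization of $A\mapsto K_\Lambda(A_m)$. By Lemma \ref{lem:max} and Example \ref{ex:field}, each other corner becomes $K(\wt D\otimes_k\bar A)$ or $K(D\otimes_k\bar A)$, and these presheaves are periodic. So the pushout is periodic as well. This gives $KV_\Lambda(S/t^m)\simeq KH_\Lambda(S/t^m)$. Evaluating at $A=S$ gives the square, whose terms are connective.

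Finally, compare this square with the square of Lemma \ref{lem:square} at $A=S$ before localization. On three corners the comparison is bijective on $\pi_0$, by Lemma \ref{lem:max}. On connective spectra $\pi_0$ preserves pushouts, so it is bijective on the fourth corner too.
\end{proof}

\begin{corollary}\label{cor:split}
If $\Lambda_F$ is a product of matrix algebras over $F$ and $m\geq2v+1$, then
\[
KH_\Lambda(S/t^m)\simeq K(\wt D)\oplus\cofib\bigl(\mathrm{res}:K(\wt D)\to K'(\Lambda/t)\bigr).
\]
\end{corollary}

\begin{proof}
Here $\wt D=\wt\Lambda/t$. There is a natural triangle $M[1]\to\wt D\otimes^{\mathbf L}_{\wt\Lambda}M\to M$, so $\tau$ is null by additivity.
\end{proof}

\subsection{Finite Groups in Mixed Characteristic}

\begin{theorem}\label{thm:groups}
Suppose that $F$ has characteristic zero and $k$ has characteristic $p$. Let $G$ be a finite group and let $m>2v_t(|G|)$. Then $KH_0(BG_{S/t^m})\cong R_F(G)$. Under this isomorphism, restriction to $KH_0(BG_k)=R_k(G)$ is the decomposition map.

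If $F$ contains the $|G|$th roots of unity, then
\[
KH(BG_{S/t^m})\simeq K(k)^r\oplus\Sigma K(k)^{r-s},
\]
where $r$ is the number of conjugacy classes of $G$ and $s$ is the number of $p$-regular classes.
\end{theorem}

\begin{proof}
Take $\Lambda=S[G]$. The decomposition map $R_F(G)\to R_k(G)$ is surjective \cite[Theorem 33]{Ser}. Thus $K'_0(k[G])$ is generated by classes $[M/tM]$ with $M$ a lattice, and these classes vanish in $K'_0(\Lambda)$. The localization sequence gives $K'_0(\Lambda)\cong R_F(G)$. The first two assertions now follow from Theorem \ref{thm:comp} and Example \ref{ex:field}.

If $F$ contains the roots of unity, then $F$ and $k$ are splitting fields for $G$. So $K(\wt D)=K(k)^r$ and $K'(k[G])=K(k)^s$. By additivity, $\mathrm{res}$ is given by the decomposition matrix. This matrix is a split surjection $\Z^r\to\Z^s$, so the cofiber is $\Sigma K(k)^{r-s}$. Apply Corollary \ref{cor:split}.
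\end{proof}

\begin{example}\label{ex:C2}
For $G=C_2$ and $S=\Z_2$, the trivial and sign representations form a basis of $KH_0(BG_{\Z/8})\cong\Z^2$. The bound on $m$ is sharp here. Over $(\Z/4)[x]$, the character sending the generator to $1-2x$ is a homotopy between the two representations.
\end{example}

\subsection{Group Schemes of Order $p$ in Equal Characteristic}

Let $k$ be any field of characteristic $p$. For $\epsilon\in\{0,1\}$, let $H\subset\mathbb G_a$ be the subgroup defined by $a^p=\epsilon a$. Thus $H$ is $\alpha_p$ for $\epsilon=0$ and $\Z/p$ for $\epsilon=1$. Let $H$ act on $\mc O=k[[z]]$ by $z\mapsto z/(1+az)$. In the coordinate $y=1/z$ this is translation. The element
\[
t=\frac1{y^p-\epsilon y}=\frac{z^p}{1-\epsilon z^{p-1}}
\]
is invariant, and $\mc O$ is free of rank $p$ over $S=k[[t]]$. Put
\[
Z_m=\Spec\mc O/t^m=\Spec k[z]/(z^{pm}).
\]

\begin{proposition}\label{prop:wild}
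For all sufficiently large $m$,
\[
KV([Z_m/H])\simeq KH([Z_m/H])\simeq K(k)\oplus K(k)/p.
\]
In particular, the restriction from $KH_0([Z_m/H])\cong\Z\oplus\Z/p$ to $KH_0(BH_k)\cong\Z$ is not injective.
\end{proposition}

\begin{proof}
Let $\theta$ be the operator $d/dy=-z^2\,d/dz$ if $\epsilon=0$. If $\epsilon=1$, let $\theta=g-1$, where $g$ is the generator of $H$. In both cases $\theta^p=0$. Equivariant $\mc O$-modules are modules over the smash product $\Lambda=\bigoplus_{i<p}\mc O\theta^i$.

For $j<i<p$ we have $\theta^i(y^j)=0$ and $\theta^i(y^i)=i!$. So the operators $\theta^i$ on $k((z))$ are linearly independent over $k((z))$. Counting dimensions gives $\Lambda_F=\End_F(k((z)))$. By Example \ref{ex:sep}, $\Lambda$ has finite exponent, and we may take $\wt\Lambda=\End_S(\mc O)$.

We check that, for $m\geq2$, vector bundles on $[Z_m/H]\times\Spec A_0$ are the same as $\Lambda$-lattices over $A_0[t]/t^m$, where $A_0$ is a smooth $k$-algebra. A vector bundle is clearly a lattice. Conversely, let $M$ be a lattice and let $\kappa$ be a residue field of $A_0$. Write $M\otimes_{A_0}\kappa$ as a sum of nonzero cyclic modules $\kappa[z]/(z^j)$. Each summand is free over $\kappa[t]/t^m$, of rank $\min(j,p)$. Hence $j=m\cdot\min(j,p)$, which forces $j=pm$. So $M$ is flat over $A_0$ and its fibers are free over $\kappa[z]/(z^{pm})$. By the fiberwise criterion for flatness, $M$ is projective over $A_0[z]/(z^{pm})$.

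It remains to apply Theorem \ref{thm:comp} and Corollary \ref{cor:split}. We have $\wt D=M_p(k)$, with simple module $\mc O/t$. The elements $z$ and $\theta$ generate the radical of $\Lambda$, and $D=k$. The module $\mc O/t$ has length $p$ over $\Lambda$. Therefore $\mathrm{res}:K(k)\to K(k)$ is multiplication by $p$. Finally, $KH(BH_k)\simeq K(k)$ by Example \ref{ex:field}.
\end{proof}

\begin{example}\label{ex:OT}
Again let $S=k[[t]]$, and let $\Lambda=S[x]/(x^p-t^{p-1}x)$ with $x$ primitive. The dual of this Hopf algebra defines a finite flat group scheme $\mc H$ of height one, with generic fiber $\mu_p$ and special fiber $\alpha_p$. Its representations are the $\Lambda$-lattices. Here $\Lambda_F\cong F^p$, and $\mathrm{res}:K(k)^p\to K(k)$ is the sum. So for large $m$,
\[
KV(B\mc H_{S/t^m})\simeq KH(B\mc H_{S/t^m})\simeq K(k)^p\oplus\Sigma K(k)^{p-1},
\]
whereas $KH(B\mc H_k)\simeq K(k)$.
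\end{example}

\section{cdh Descent for Equivariant Homotopy $K$-Theory}\label{sec:cdh}

In each computation of Section \ref{sec:per}, the map $KV\to KH$ is an equivalence. By Lemma \ref{lem:two}, every nonzero class found there remains nonzero in $\KK H$, and classes of infinite order keep infinite order. Over the residue field the theories agree, by Example \ref{ex:field}. So all the failures below hold for $\KK H$ as well as for $KH$.

We begin with three weakenings of cdh descent that one might have hoped to keep.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item The functor $X\mapsto KH(X\times BC_2)$ does not satisfy descent for abstract blow-up squares of reduced schemes.
\item Let $k$ be a field of characteristic $p$ and let $n\geq2$. The functor $X\mapsto KH([X/GL_n])\otimes\Q$ is not nil-invariant on affine $GL_n$-schemes of finite type over $k$.
\item On Deligne--Mumford stacks of finite type over $k$, the theory $KH$ is not invariant under vector bundle torsors.
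\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $X=\Spec(\Z_2\times_{\Z/8}\Z_2)$. Its normalization is two copies of $\Spec\Z_2$, and the scheme-theoretic preimage of the closed point is two copies of $\Spec\F_2$. This gives an abstract blow-up square of reduced schemes. The trivial and sign representations agree over $\F_2$. If descent held, there would be a class in $KH_0(X\times BC_2)$ restricting to the trivial representation on one branch and to the sign representation on the other. The two would then agree over $\Z/8$, contradicting Example \ref{ex:C2}.

For (2), the matrix $\left(\begin{smallmatrix}0&1\\0&t\end{smallmatrix}\right)$ satisfies $x^p=t^{p-1}x$ and is nonzero on both fibers over $S$. It therefore embeds the group $\mc H$ of Example \ref{ex:OT} in $GL_2$, and hence in $GL_n$. The quotient $X=(GL_n/\mc H)_{S/t^m}$ is affine and of finite type over $k$, and $[X/GL_n]=B\mc H_{S/t^m}$. By that example, reduction modulo $t$ lowers the rank of $KH_0$ from $p$ to $1$.

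For (3), take $H=\Z/p$ in Proposition \ref{prop:wild}, and let $H$ act on $\A^1$ by translation. Then $Y=(Z_m\times\A^1)/H$ is an affine scheme, and $Y\to[Z_m/H]$ is a torsor under the trivial line bundle. Choose a nonzero class in $KH_0([Z_m/H])$ that vanishes on $BH_k$. It vanishes on $Y_{\mathrm{red}}=\A^1/H$. Since $KH$ is nil-invariant on affine schemes \cite{Wei}, it vanishes on $Y$.
\end{proof}

To treat an arbitrary group we need to find a wild subgroup of order $p$ in it.

\begin{lemma}\label{lem:sub}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$ of characteristic $p$. If $G$ is not linearly reductive, then it contains $\alpha_p$ or $\Z/p$.
\end{lemma}

\begin{proof}
We use two results from \cite[IV, \S3, 3.6 and 3.7]{DG}. First, $G$ is linearly reductive if and only if $G^0$ is diagonalizable and $G/G^0$ has order prime to $p$. Second, $G^0$ is diagonalizable if it contains no copy of $\alpha_p$.

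So suppose that $G^0$ is diagonalizable and that $G/G^0$ has a subgroup $C$ of order $p$. The group $G^0(k)$ is the group of points of a torus, so it is uniquely $p$-divisible. Hence $H^2(C,G^0(k))=0$, and $C$ lifts to $G(k)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $R$ a Noetherian ring, or let $G$ be an affine group scheme of finite type over an algebraically closed field $R$ of positive characteristic. The following are equivalent.
\begin{enumerate}
\item $G$ is linearly reductive over $R$. For a finite group this means that $|G|$ is invertible in $R$.
\item $X\mapsto KH([X/G])$ satisfies cdh descent on $G$-quasi-projective $R$-schemes.
\item $X\mapsto KH([X/G])$ is nil-invariant on affine $G$-schemes of finite type over $R$.
\end{enumerate}
The same holds with $\KK H$ in place of $KH$.
\end{theorem}

\begin{proof}
Condition (1) implies (2) by Theorem \ref{thm:hoyois} and the description of linearly reductive groups just recalled. In this case $KH$ and $\KK H$ agree. We saw in Section \ref{sec:KH} that (2) implies (3).

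Suppose that (1) fails. In the first case, choose a prime $p$ dividing $|G|$ that is not invertible in $R$. Let $k$ be the residue field of a maximal ideal containing $p$, and let $H\subset G$ be a subgroup of order $p$. In the second case, let $k=R$ and let $H\subset G$ be given by Lemma \ref{lem:sub}. Take $m$ as in Proposition \ref{prop:wild}, and put
\[
X=(G_k\times_kZ_m)/H,\qquad X_0=G_k/H.
\]
These are quotients of affine schemes by free actions of a finite group scheme, so they are affine $G$-schemes of finite type over $R$. The subscheme $X_0\subset X$ is defined by an invariant nilpotent ideal. The induced map $[X_0/G]\to[X/G]$ is the inclusion $BH_k\to[Z_m/H]$. By Proposition \ref{prop:wild} it is not injective on $KH_0$, and by Lemma \ref{lem:two} it is not injective on $\KK H_0$. So (3) fails for both theories.
\end{proof}

\end{document}
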